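\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\overline{\mathbb H}}
\newcommand{\n}{\mathfrak n}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\hS}{\widehat\Sigma}

\begin{document}

\title[Degeneration of the conformal Steklov spectrum]{Sharp uniform bounds for the degeneration of the conformal Steklov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each fixed $k$, Medvedev computed the limit of the $k$-th conformal Steklov eigenvalue $\sigma_k^*(\Sigma,c_n)$ along a degenerating sequence of conformal classes. We prove that the convergence is uniform in $k$, and we find the optimal upper bound for the error caused by each collapsing geodesic. Cutting a neck of conformal length $L$ lowers $\sigma_k^*$ by at most $(A+o(1))/L$, where $A$ is $\pi^3$, $8\pi$, $2\pi$ or $0$ according to the type of the neck, and raises it by at most an exponentially small amount. These bounds are independent of $k$, of the topology and of the conformal class, and none of the constants $A$ can be lowered. The main ingredient is a universal local energy bound for the free boundary harmonic maps associated with maximal metrics.
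\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(\Sigma,g)$ be a compact connected Riemannian surface with non-empty smooth boundary, orientable or not. Its \textit{Steklov eigenvalues} $0=\sigma_0(g)<\sigma_1(g)\leq\ldots$ are the numbers $\sigma$ for which some non-zero harmonic function satisfies $\dn u=\sigma u$ on $\partial\Sigma$. The \textit{$k$-th conformal Steklov eigenvalue} of a conformal class $c$ is
$$
\sigma_k^*(\Sigma,c)=\sup_{g\in c}\sigma_k(g)L_g(\partial\Sigma).
$$
When the class is understood we write $\sigma_k^*[\Sigma]$. For the disc $\sigma_k^*[\mathbb D^2]=2\pi k$, see \cite{HPS,GP}. We rely on the following result; for the inequality see also \cite{P25}.

\begin{theorem}[\cite{P19}]\label{petrides}
For every $k\geq1$ one has
\begin{equation}\label{step}
\sigma_k^*(\Sigma,c)\geq\sigma_{k-1}^*(\Sigma,c)+2\pi .
\end{equation}
If the inequality is strict, then $\sigma_k^*(\Sigma,c)$ is attained by a smooth metric.
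\end{theorem}

For a disjoint union we put $\sigma_k^*[\sqcup\Sigma_i]=\max_{\sum k_i=k}\sum\sigma^*_{k_i}[\Sigma_i]$, where closed components contribute $0$.

Represent each conformal class by a metric of constant curvature with geodesic boundary. Along a degenerating sequence finitely many disjoint geodesics collapse. These may be boundary components, arcs with ends on the boundary, or interior closed geodesics. The surfaces converge to a limiting space, whose compactification is denoted by $(\widehat{\Sigma_\infty},c_\infty)$; see \cite[Section 4]{M}. The main theorem of \cite{M} reads as follows.

\begin{theorem}[\cite{M}]\label{medvedev}
Let $c_n\to c_\infty$ be a degenerating sequence with $s_1$ collapsing boundary components and $s_2$ collapsing arcs. Let $X$ be the disjoint union of $(\widehat{\Sigma_\infty},c_\infty)$ and $s_1+s_2$ discs. Then $\sigma_k^*(\Sigma,c_n)\to\sigma_k^*[X]$ for every fixed $k$.
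\end{theorem}

Our aim is a sharp quantitative form of this theorem, valid for all $k$ at once. A \textit{neck of length $L$} in $\Sigma$ is a conformally embedded copy of one of the following flat surfaces:
\begin{itemize}
\item a \textit{tube} $(0,L)\times\R/2\pi\mathbb Z$;
\item a \textit{cross-cap}, the quotient of the tube by $(x,y)\mapsto(L-x,y+\pi)$;
\item a \textit{strip} $(0,L)\times[0,\pi]$ whose sides $y=0,\pi$ lie on $\partial\Sigma$.
\end{itemize}
The neck is \textit{separating} if the curve $x=L/2$ separates its component. To \textit{cut} the neck, we cut along this curve, prolong each loose end by a half-infinite cylinder or strip, and add a point at each infinity. This gives a compact surface $\hS$ with a conformal class.

\begin{theorem}\label{main}
There are a universal constant $L_0$ and a universal function $\varepsilon(L)$, tending to $0$ as $L\to\infty$, with the following property. Let $\Sigma$ be any compact surface with a conformal class, and let $\hS$ be obtained by cutting a neck of length $L\geq L_0$. Then for all $k\geq1$
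\begin{equation}\label{mainineq}
-e^{-L/10}\leq\sigma_k^*[\Sigma]-\sigma_k^*[\hS]\leq\frac{A+\varepsilon(L)}{L},
\end{equation}
where
$$
A=\begin{cases}
\pi^3&\text{for a non-separating strip},\\
8\pi&\text{for a non-separating tube},\\
2\pi&\text{for a separating tube},\\
0&\text{for a separating strip or a cross-cap}.
\end{cases}
$$
\end{theorem}

Applying this to the collars of the collapsing geodesics we obtain

\begin{theorem}\label{uniform}
In the setting of Theorem~\ref{medvedev},
$$
\lim_{n\to\infty}\ \sup_{k\geq1}\big|\sigma_k^*(\Sigma,c_n)-\sigma_k^*[X]\big|=0 .
$$
Moreover, suppose that $\Sigma$ has negative Euler characteristic. Let $\ell_i^n$ be the hyperbolic lengths of the collapsing geodesics and let $\hS_n$ be obtained by cutting their collars. Then for large $n$, uniformly in $k$,
$$
-\sum_i e^{-1/(2\ell^n_i)}\leq\sigma_k^*(\Sigma,c_n)-\sigma_k^*[\hS_n]\leq\sum_i(a_i+o(1))\,\ell_i^n .
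$$
Here $a_i$ equals $\pi$ for a non-separating arc, $4/\pi$ for a non-separating two-sided interior closed geodesic, $2/\pi$ for a boundary component, $1/\pi$ for a separating interior closed geodesic, and $0$ otherwise.
\end{theorem}

Both the rate and the constants in the upper bound are optimal.

\begin{theorem}\label{sharp}
For every fixed $k\geq1$ and every type of neck, Theorem~\ref{main} fails if $A$ is replaced by a smaller number. Furthermore, for every odd $k$ the cylinder $\mathcal C_L=\R/L\mathbb Z\times[0,\pi]$ satisfies
\begin{equation}\label{second}
\sigma_k^*[\mathcal C_L]\geq2\pi k+\frac{\pi^3}{L}+\frac{2\pi^3k-o(1)}{L^2}\qquad\text{as }L\to\infty .
\end{equation}
In particular, one cannot take $\varepsilon(L)=O(1/L)$ in Theorem~\ref{main}.
\end{theorem}

\subsection{Discussion}
Theorem~\ref{medvedev} is the Steklov counterpart of a theorem of Karpukhin and Medvedev \cite{KM}. Its proof uses the bubbling analysis of \cite{P19,LP}, which needs a bound on the total energy. It therefore works for one $k$ at a time, and it gives no rate. For cylinders and M\"obius bands the strict inequality $\sigma_1^*>2\pi$ is due to Matthiesen and Petrides, see \cite{P25}. Our results give the size of this gap for thin cylinders: $\sigma_k^*[\mathcal C_L]=2\pi k+(\pi^3+o(1))/L$, uniformly in $k$.

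We do not use Theorem~\ref{medvedev}. We stretch the neck and express the derivative of $\sigma_k^*$ through the Hopf differential of a free boundary harmonic map. The difficulty is that the energy of this map may be of order $k$, so a strip could be filled with bubbles. We show that maximality forces the bubbles to be far apart (Proposition~\ref{apriori} and Lemma~\ref{dilute}). This can be viewed as a local version of the theorem of Fraser and Schoen \cite{FS20} that $\sigma_k^*[\mathbb D^2]$ is not attained for $k\geq2$.

For strips the function $\varepsilon(L)$ comes from a compactness argument and is not explicit. Also, $A$ is the best constant valid for all surfaces; we do not determine the coefficient of $1/L$ for an arbitrary given $\hS$.

\subsection*{Plan of the paper}
Section~\ref{analysis} contains the consequences of maximality and the basic local estimates. Bubbles are studied in Section~\ref{bubbles} and long strips in Section~\ref{strips}. Theorems~\ref{main} and~\ref{uniform} are proved in Section~\ref{proofmain}, and Theorem~\ref{sharp} in Section~\ref{proofsharp}. Two lemmas are proved in Section~\ref{appendix}.

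\section{Analytic background}\label{analysis}

Unless stated otherwise, the constants $C,c>0$ do not depend on the surface, on $k$, or on the dimension of the target of a map.

\subsection{Potentials}
A \textit{weight} is a sum of two non-negative measures, one with bounded density on $\Sigma$ and one with bounded density on $\partial\Sigma$. A \textit{potential} is a difference of two weights, the first of which is carried by $\partial\Sigma$. For a potential $\mu$ put
$$
E(u)=\int_\Sigma|\nabla u|^2,\qquad Q_\mu(u)=E(u)-\int u^2d\mu ,\qquad u\in H^1(\Sigma),
$$
and let $\ind Q_\mu$ be the maximal dimension of a subspace on which $Q_\mu$ is negative definite. Eigenvalues are continuous under $L^2$-convergence of boundary densities, so the min-max principle gives
\begin{equation}\label{char}
\sigma_k^*[\Sigma]=\sup\{\mu(\Sigma):\ \mu\text{ is a weight on }\partial\Sigma,\ \ind Q_\mu\leq k\}.
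\end{equation}
This holds for disconnected surfaces too. We often use the identity
\begin{equation}\label{ims}
Q_\mu(\chi v)=Q_\mu(v,\chi^2v)+\int v^2|\nabla\chi|^2 .
\end{equation}

The next lemma shows that signed potentials may be used in \eqref{char}. For the Laplacian this idea goes back to Grigor'yan, Nadirashvili and Sire \cite{GNS}. For a relatively open $\Omega\subset\Sigma$, let $H_0^1(\Omega)$ be the closure of the Lipschitz functions with compact support in $\Omega$. These need not vanish on $\partial\Sigma$.

\begin{lemma}\label{signed}
Let $\mu$ be a potential such that $Q_\mu$ has index at most $k$ on $H_0^1(\Omega)$. Then $-Q_\mu(w_0)\leq\sigma_k^*[\Sigma]$ for all $w_0\in H_0^1(\Omega)$ with $0\leq w_0\leq1$. In particular, $\ind Q_\mu\leq k$ implies $\mu(\Sigma)\leq\sigma_k^*[\Sigma]$.
\end{lemma}

\begin{proof}
Let $M>0$ exceed the boundary density of $\mu$. The functional $Q_\mu(w)+M\int_{\partial\Sigma}(w^2-1)_+$ on $H^1_0(\Omega)$ does not increase when $w$ is replaced by $\min(|w|,1)$. Hence it has a minimizer $w$ with $0\leq w\leq1$. The Euler--Lagrange equation is $Q_\mu(w,v)=-\int v\,d\theta$ for $v\in H_0^1(\Omega)$, where $\theta$ has density in $[0,M]$ and is carried by $\partial\Sigma\cap\{w=1\}$. By \eqref{ims}, every smooth $v$ on $\Sigma$ satisfies
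$$
Q_\mu(wv)=\int w^2|\nabla v|^2-\int v^2d\theta\leq Q_\theta(v).
$$
Thus $\ind Q_\theta\leq k$, and $\sigma_k^*[\Sigma]\geq\theta(\Sigma)=-Q_\mu(w)\geq-Q_\mu(w_0)$.
\end{proof}

The hypothesis involves only $\Omega$. So $\Sigma$ may be replaced in the conclusion by any other surface containing $\Omega$ as a relatively open subset.

\subsection{Maximal maps}
Let $\Sigma$ be connected. A smooth harmonic function $\Phi\colon\Sigma\to\R^N$ is called a \textit{maximal map} if $|\Phi|=1$ and $\dn\Phi=\rho\Phi$ on $\partial\Sigma$, and the measure $\mu=\rho\,ds$ satisfies $\mu(\Sigma)=\sigma_p^*[\Sigma]$ with $p=\ind Q_\mu\geq1$. In this case we write $Q=Q_\mu$. Note that $|\Phi|\leq1$, $\rho>0$, and the components of $\Phi$ lie in $\ker Q$.

\begin{lemma}\label{test}
A maximal map has the following properties.
\begin{enumerate}
\item[(a)] Let $0\leq w\leq1$ be Lipschitz. If $Q$ is negative definite on an $m$-dimensional space of functions supported in $\{w=0\}$, then $2\pi m\leq E(w)+\int(1-w^2)d\mu$.
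\item[(b)] Let $Q$ be negative definite on $V$, and let $\n$ be a weight with $Q(u,v)^2\leq|Q(u)|\int v^2d\n$ for all $u\in V$, $v\in H^1(\Sigma)$. Then $\ind Q_{\mu-\n}\leq p-\dim V$ and $\n(\Sigma)\geq2\pi\dim V$.
\item[(c)] If $Q(u,v)=\int v\,d\theta$ for all $v$, where $|\theta|$ is a weight of mass $\|\theta\|$, then $-Q(u)\leq\|\theta\|^2/2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{step}, $\sigma^*_{p-m}[\Sigma]\leq\mu(\Sigma)-2\pi m$. In (a) the index on $H_0^1(\{w>0\})$ is at most $p-m$, so Lemma~\ref{signed} applies.

In (b) write $v=u+v'$ with $u\in V$ and $v'$ $Q$-orthogonal to $V$. Then $Q(u,v)=Q(u)$, so $|Q(u)|\leq\int v^2d\n$ and $Q_{\mu-\n}(v)\geq Q(v')$. This bounds the index, and Lemma~\ref{signed} bounds the mass.

For (c), if $Q(u)<0$, apply (b) with $V=\R u$ and $\n=\|\theta\|\,|\theta|/|Q(u)|$.
\end{proof}

\subsection{Local estimates}
Let $\HH$ be the closed upper half-plane and $D_t=\HH\cap\{|z|\leq t\}$. A \textit{chart} is a conformal identification of a relatively open part of $\Sigma$ with a relatively open part of $\HH$, or of $\mathbb S=\R\times[0,\pi]$. In a chart with coordinate $z=x+iy$ set
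$$
q=\tfrac12(1-|\Phi|^2),\qquad H=4\Phi_z\cdot\Phi_z=|\Phi_x|^2-|\Phi_y|^2-2i\Phi_x\cdot\Phi_y .
$$
With $\Delta=\partial_x^2+\partial_y^2$ we have $-\Delta q=|\nabla\Phi|^2$. On the boundary $q=0$ and $\rho=-\dn q$. The Hopf differential $H$ is holomorphic and is real on the boundary.

We also use the standard conservation law for sphere-valued problems. In a simply connected chart define $\omega$, with values in $\Lambda^2\R^N$, by
$$
\omega_y=\Phi\wedge\Phi_x,\qquad\omega_x=-\Phi\wedge\Phi_y,\qquad\omega|_{y=0}=0 .
$$
We normalize $|e_1\wedge e_2|=1$. Then $-\Delta\omega=2\Phi_x\wedge\Phi_y$, and so $|\Delta\omega|\leq-\Delta q$.

\begin{lemma}\label{local}
Let $\Phi$ be a maximal map, $U\subset\HH$ a connected chart, $K\subset U$ compact, $z_0\in U\setminus\R$ and $q_0=q(z_0)$. With constants depending only on $U,K,z_0$:
\begin{enumerate}
\item[(i)] $q\geq cq_0y$ on $K$, and $\int_Ky|\nabla\Phi|^2+\sup_K|H|\leq Cq_0\leq C$;
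\item[(ii)] if $|\nabla\Phi|\leq M$ on $U$, then $\|\Phi\|_{C^{1,1/2}(K)}\leq C_M$ and $|\nabla\Phi|^2+|\nabla q|\leq C_Mq_0$ on $K$;
\item[(iii)] if $D_3\subset U$, then $|\omega|\leq q+Cy$ on $D_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $1-|\Phi|$ is the infimum of the positive harmonic functions $1-\Phi\cdot e$, $|e|=1$. Hence $q$ satisfies the interior Harnack inequality, and the minimum principle gives the lower bound. The Riesz representation of $q(z_0)$ gives $\int_K(q+y|\nabla\Phi|^2)\leq Cq_0$. By H\"older's inequality,
\begin{equation}\label{quarter}
\int_K|\nabla\Phi|^{1/2}\leq Cq_0^{1/4}.
\end{equation}
After Schwarz reflection $|H|^{1/4}$ is subharmonic, and $|H|\leq|\nabla\Phi|^2$. The mean value inequality and \eqref{quarter} on a larger compact set bound $H$.

(ii) The equation for $q$ bounds it in $C^{1,1/2}$, hence $\rho$ in $C^{1/2}$. Schauder estimates for the scalar functions $\Phi\cdot e$ give the first bound. The function $|\Phi_x|^2$ is subharmonic and $\dn|\Phi_x|^2=2\rho|\Phi_x|^2$. The local maximum principle with exponent $1/4$ and \eqref{quarter} give $|\Phi_x|^2\leq C_Mq_0$. Finally $|\Phi_y|^2\leq|\Phi_x|^2+|H|$, and the equation for $q$ bounds $\nabla q$.

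(iii) On $D_2$ write $\omega=\omega_0+\omega_1$, where $\omega_0$ is harmonic and $\omega_1$ vanishes on $\partial D_2$. Then $|\omega_1|\leq q$. Since $|\nabla\omega|\leq|\nabla\Phi|\leq C/y$, interior estimates give $|\nabla\omega_0|\leq C/y$ on $D_{3/2}$. After odd reflection of $\omega_0$ the function $|\nabla\omega_0|^{1/2}$ is subharmonic. Hence $|\nabla\omega_0|\leq C$ on $D_1$.
\end{proof}

For other estimates independent of $N$ see \cite{P25b}. Given a sequence of maps $\Phi_n$, we embed their targets isometrically in $\ell^2$ so that $\Phi_n(z_i)\in\R^i$ for a fixed dense sequence $z_i$. By (ii), a sequence with locally bounded gradients then subconverges in $C^1_{loc}$. Limits are always understood up to such isometries, and we pass to subsequences without comment.

\subsection{Variation of the conformal class}
The following is a variant of the usual derivation of free boundary harmonic maps from extremal metrics \cite{FS13}.

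\begin{lemma}\label{variation}
Let $g_t$ be a smooth family of metrics on a connected $\Sigma$, with Dirichlet forms $E_t$. The function $F(t)=\sigma_k^*(\Sigma,[g_t])$ is locally Lipschitz. At a point of differentiability either $F'=0$, or there are maximal maps $\Phi^\pm$ on $(\Sigma,g_t)$ with $\dot E(\Phi^-)\leq F'\leq\dot E(\Phi^+)$.
\end{lemma}

\begin{proof}
The Lipschitz property follows by comparing the forms $E_t$. Let $t=0$ be a point of differentiability, and let $p\geq0$ be minimal with $F(0)=\sigma_p^*(\Sigma,[g_0])+2\pi(k-p)$. If $p=0$, then $F$ has a minimum at $0$.

Otherwise Theorem~\ref{petrides} gives a smooth positive $\mu$ of mass $\sigma_p^*(\Sigma,[g_0])$ with $\ind Q_\mu=p$. Let $\theta$ be a smooth signed measure on $\partial\Sigma$ such that $\dot E(u)-\int u^2d\theta$ is positive definite on $\ker Q_\mu$. For small $t>0$ the form $E_t(u)-\int u^2d(\mu+t\theta)$ has index $p$. Lemma~\ref{signed} and \eqref{step} give $F'(0)\geq\theta(\Sigma)$.

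Maximizing $\theta(\Sigma)$ over such $\theta$ is a strictly feasible finite-dimensional semidefinite program with finite value. By duality its value is the minimum of $\dot E(\Phi)$ over the maps with components in $\ker Q_\mu$ and $|\Phi|=1$ on $\partial\Sigma$. This gives $\Phi^-$. Reversing $t$ gives $\Phi^+$.
\end{proof}

In isothermal coordinates the integrand of $\dot E(\Phi)$ is bounded by $C|H||\dot g|_g$. Lemma~\ref{local}(i) therefore implies

\begin{corollary}\label{lipschitz}
Let $g,g'$ belong to a $C^\infty$-compact family of metrics on a compact surface. Then $|\sigma_k^*(\Sigma,[g])-\sigma_k^*(\Sigma,[g'])|\leq C\|g-g'\|_{C^0}$, where $C$ depends on the family but not on $k$.
\end{corollary}

\section{Bubbles of maximal maps}\label{bubbles}

By an \textit{inner function} on $\HH$ or $\mathbb S$ we mean a bounded holomorphic function $B$ which is continuous and unimodular on the boundary lines. It satisfies $\dn B=|B'|B$. The measure $\nu_B=|B'|dx$ on the boundary is additive under products. Let $b_a$ be a conformal map onto the disc with $b_a(a)=0$, and let $\nu_a=\nu_{b_a}$; its mass is $2\pi$. On $\HH$ we take $b_a=(z-a)/(z-\bar a)$ and $b=b_i$.

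\subsection{Classification of bubbles}
For maps of finite energy on the half-plane the conclusion of the next lemma is known \cite{FS15,MS}.

\begin{lemma}\label{liouville}
Let $\Phi$ be a non-constant $C^1_{loc}$-limit of maximal maps on $\HH$ or $\mathbb S$, with $H=0$ and $|\omega|\leq q$. Then $\Phi$ is an inner function with values in a plane.
\end{lemma}

\begin{proof}
By the Hopf lemma $|\Phi_x(0)|=\rho(0)>0$. Choose a basis with $\Phi(0)=e_1$ and $\Phi_x(0)=\rho(0)e_2$. The function $q-\langle\omega,e_1\wedge e_2\rangle$ is non-negative and superharmonic. It vanishes at $0$ together with its normal derivative, so it is identically zero. Thus $|\nabla\Phi|^2=2\langle\Phi_x\wedge\Phi_y,e_1\wedge e_2\rangle$. This means that $\Phi_1+i\Phi_2$ is holomorphic and that the other components are constant, hence zero.
\end{proof}

\begin{lemma}\label{degree}
Let $\Phi_n$ be maximal maps with uniformly bounded gradients on charts exhausting $\HH$. Then every non-constant limit is one of the maps $b_a$.
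\end{lemma}

\begin{proof}
Lemma~\ref{local}, rescaled to $D_R$, gives $|H|\leq CR^{-2}$ and $|\omega|\leq q+Cy/R$. So the limit is an inner function $B$.

If $B$ has no zeros, then $B=e^{i\lambda z}$ up to rotation, with $\lambda>0$. The functions $\sin(m\pi x/R)\sinh(m\pi(R-y)/R)$ on $[0,R]^2$ give $\lambda R/\pi-O(1)$ negative directions. Apply Lemma~\ref{test}(a) with a cut-off of width $R/10$ around this square. We get $2\lambda R\leq\frac65\lambda R+C$, which is false for large $R$.

Hence $B(a)=0$ for some $a$. Suppose that $f=B/b_a$ is not constant. Let $\phi_n$ be the complex component of $\Phi_n$ converging to $B$. Let $\chi$ be a radial cut-off from $D_R$ to $D_{2R}$, and put $u_n=\phi_n+\chi(f-B)$ on the whole surface. We have $\phi_n\in\ker Q$ and $(\dn-|B'|)(f-B)=-|b_a'|f$. Therefore
\begin{equation}\label{remove}
Q(u_n,v)=-\int\chi fv\,d\nu_a+\int v\,d\theta_n,\qquad\lim_{R\to\infty}\limsup_{n\to\infty}\|\theta_n\|=0 .
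\end{equation}
Indeed, on $D_{2R}\setminus D_R$ one has $|f-B|\leq C/R$ and $|f'-B'|\leq C/(R(1+y))$, so the upper limit is $O(R^{-1}\log R)$.

Let $R\to\infty$ slowly with $n$, and let $u=\re(\alpha u_n)$ with $|\alpha|=1$. Since $|u_n|\leq3$, \eqref{remove} gives $-Q(u)=\int(\re\alpha f)^2d\nu_a+o(1)$. This is bounded away from zero because $f$ is not constant. By the Cauchy--Schwarz inequality, Lemma~\ref{test}(b) applies with $\dim V=2$ and $\n=(1+o(1))(\chi^2\nu_a+|\theta_n|)$. It yields $2\pi+o(1)\geq4\pi$, a contradiction.
\end{proof}

A \textit{bubble} of a sequence $\Phi_n$ is a sequence of centres $x_n\in\R$ and scales $\epsilon_n\to0$ with $\Phi_n(x_n+\epsilon_nz)\to b$. The usual choice of points of almost maximal gradient, the bound $|\nabla\Phi_n|\leq C/y$ and Lemma~\ref{degree} produce a bubble wherever the gradients are unbounded.

\subsection{Bubbles are isolated}
Put $\bar q(t)=\int_0^\pi q(te^{i\vartheta})\sin\vartheta\,d\vartheta$. Let $U=\HH\setminus Y$, where $Y\subset\R\setminus[-2,2]$ is finite. Consider maximal maps on charts exhausting $U$ such that
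\begin{equation}\label{regime}
\delta_n\to0,\qquad\delta_n|\nabla\Phi_n|\text{ is locally bounded in }U .
\end{equation}
Assume for the moment that also $\bar q_n(1)=O(\delta_n)$. By Lemma~\ref{local}(i), the measures $\delta_n^{-1}y|\nabla\Phi_n|^2dxdy$ converge to a Radon measure $\Theta$ on $U$. Since $\int y|\nabla b|^2=2\pi$, a bubble contributes at least $2\pi\lim\epsilon_n/\delta_n$ to an atom of $\Theta$. Where $\delta_n|\nabla\Phi_n|\leq M$, its scale satisfies $\epsilon_n\geq\delta_n/M$. So the gradients are locally bounded away from a locally finite set $Z\subset U\cap\R$, and by Lemma~\ref{local}(ii)
\begin{equation}\label{offZ}
|\nabla\Phi_n|^2+|\nabla q_n|=O(\delta_n)\quad\text{locally in }U\setminus Z .
\end{equation}
Comparing $q_n$ with Green potentials on an exhaustion of $U$ gives $\liminf q_n(z)/\delta_n\geq\frac1\pi\sum_{x\in\R}\Theta(\{x\})\,y/|z-x|^2$. Hence
\begin{equation}\label{atoms}
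\liminf\frac{\bar q_n(1)}{\delta_n}\geq\frac12\sum_{x\in\R}\Theta(\{x\})\min(1,x^{-2}).
\end{equation}
A bubble with centre $0$ and scale $\delta_n$ contributes $\pi$ to this sum. The next lemma says that nothing else can contribute.

\begin{lemma}\label{isolated}
If \eqref{regime} holds and $\Phi_n(\delta_nz)\to b$, then $\limsup\bar q_n(1)/\delta_n\leq\pi$.
\end{lemma}

\begin{proof}
We omit the index $n$; constants may depend on the sequence. Let $\delta|\nabla\Phi|\leq M$ on $D_2$, and suppose that $\bar q(1)\geq(\pi+\eta)\delta$, where we may take $0<\eta<\pi/M$. When $t/\delta$ is bounded, convergence to $b$ gives $t\bar q(t)\leq(\pi+o(1))\delta$. So $t\bar q(t)=(\pi+\eta)\delta$ for some $t\leq1$ with $t/\delta\to\infty$. Dilation by $t$ preserves the hypotheses and $M$. We may therefore assume that
$$
\bar q(1)=(\pi+\eta)\delta .
$$

By \eqref{atoms} and the choice of $\eta$, there is no bubble with centre $|x_n|\leq1$ for which both $|x_n|/\delta$ and $|x_n|/\epsilon_n$ tend to infinity. Consequently $|z||\nabla\Phi|\leq C$ on $D_{3/4}$. Green's formula gives $\bar q(t)\leq t\bar q(1)+\frac1{2t}\int_{D_1}y|\nabla\Phi|^2\leq C\delta/t$. Lemma~\ref{local} on dyadic half-annuli now yields
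\begin{equation}\label{neck}
|\nabla\Phi|^2\leq C\delta|z|^{-3}\quad\text{on }D_{1/2}.
\end{equation}
In particular $\mu(D_{1/2})\to2\pi$.

Use the coordinate $\zeta=z/\delta$. Write $\Phi=(\phi,w)$, where $\phi=\Phi_1+i\Phi_2\to b(\zeta)$ is the projection to the image of $d\Phi$ at $\zeta=i$. Thus $\nabla w=0$ at $\zeta=i$. By \eqref{neck} we can fix $R\geq10$ with $\Phi_1\geq3/4$ for $R\leq|\zeta|\leq1/(2\delta)$.

\smallskip
{\bf Claim 1.} One has $\tau:=\sup_{|\zeta|\leq2R}|w|=o(\delta)$.

Suppose that $\tau\geq c\delta$, and replace $w$ by a scalar component attaining $\tau$. On the above half-annulus $W=w/\Phi_1$ solves $\operatorname{div}(\Phi_1^2\nabla W)=0$ with the Neumann condition. Its flux through each semicircle vanishes, by Green's formula for $w$ and $\Phi_1$ in the half-disc. With $\zeta=e^{s+i\vartheta}$ put $G(s)=\int_0^\pi\Phi_1^2WW_s\,d\vartheta$. Wirtinger's inequality gives
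$$
G'(s)=\int_0^\pi\Phi_1^2(W_s^2+W_\vartheta^2)\,d\vartheta\geq\tfrac32|G(s)| .
$$
At the outer end $G\leq C\delta$ by \eqref{neck}. Hence $G(s)\leq C\delta(\delta e^s)^{3/2}=o(\tau^2)$ for every fixed $s$. Also $G(\log R)\geq-C\tau^2$ by Schauder estimates.

It follows that $w/\tau$ is bounded in $H^1_{loc}$. It converges in $C^1_{loc}$ to a non-zero harmonic function with $\dn w_\infty=|b'|w_\infty$, for which $G\leq0$. The differential inequality then forces $G$ to decay exponentially, so $w_\infty$ is bounded and has finite energy. Viewed on the disc, it is a first Steklov eigenfunction, that is, a linear function. This contradicts $\nabla w_\infty(i)=0$.

\smallskip
{\bf Claim 2.} There are $a=(i+o(1))\delta$ and $c>0$ such that, locally uniformly on $U\cap\R$,
\begin{equation}\label{excess}
\rho\geq|b_a'|+c\delta\mathbf 1_{[-1/2,1/2]}-o(\delta).
\end{equation}

On $\{|b(\zeta)|\leq3/4\}$ write $\phi=f+\bar g$, with $f,g$ holomorphic in $\zeta$ and $g(i)=0$. In the coordinate $\zeta$ the Hopf differential is $O(\delta^3)$ by Lemma~\ref{local}(i), and it equals $4f'g'+4w_\zeta\cdot w_\zeta$. Hence $g=o(\delta^2)$ by Claim 1. Thus $\log|\Phi|=\log|f|+o(\delta^2)$ in $C^2$, with respect to $\zeta$, on the annulus $\{1/4\leq|b(\zeta)|\leq1/2\}$. Let $z=a$ be the zero of $f$. Define
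$$
P=\log|b_a|-\log\max(|\Phi|,1/8)\quad\text{outside }\mathcal B=\{|b(\zeta)|\leq1/2\},
$$
put $P=\log|b_a/f|$ on $\{|b(\zeta)|\leq1/4\}$, and interpolate on the annulus by a fixed cut-off. On $\R$ we have $P=0$ and $P_y=\rho-|b_a'|$. Outside $\mathcal B$ we have $P\geq q+\log|b_a|$.

If $s_1\geq s_2$ are the singular values of $d\Phi$, then $|H|=s_1^2-s_2^2$ and $|\nabla|\Phi||\leq s_1$. So the quantity
$$
|\Phi|^2\Delta\log|\Phi|=|\nabla\Phi|^2-2|\nabla|\Phi||^2
$$
is at least $-|H|$. It is also at least $-2|\nabla q|^2/|\Phi|^2$. In the coordinate $z$ we obtain, in the sense of distributions,
$$
\Delta P\leq C\min(|H|,|\nabla q|^2)+o(1)\mathbf 1_{\mathcal B}.
$$
The first term, divided by $\delta$, is locally bounded by Lemma~\ref{local}(i) and tends to $0$ almost everywhere by \eqref{offZ}. So it is $o(\delta)$ in $L^3_{loc}$. The set $\mathcal B$ has diameter and distance to $\R$ comparable to $\delta$.

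Let $U'$ be a large half-disc minus small half-discs around $Y$. By the above, the Green potential $P_1$ of the right-hand side in $U'$ has $\partial_yP_1=o(\delta)$ on $\R$. Let $P_2$ be harmonic in $U'$ with boundary values $-\log|b_a|$. These lie between $0$ and $C\delta y/|z|^2$. If $U'$ exhausts $U$ slowly enough, then $\partial_y(P_1+P_2)=o(\delta)$ locally uniformly on $U\cap\R$.

The function $P+P_1+P_2$ is superharmonic and non-negative, and it vanishes on $\R$. Its integral against $\sin\vartheta$ over the unit semicircle is at least $\bar q(1)-(\pi+o(1))\delta=(\eta-o(1))\delta$. By the Poisson formula in $D_1$, its $y$-derivative is at least $c\delta$ on $[-1/2,1/2]$. Elsewhere on $\R$ this derivative is non-negative. This proves \eqref{excess}.

\smallskip
We now exhibit two negative directions. The set $Y\cup(Z\setminus\{0\})\cup\{\infty\}$ is compact and countable, so it has zero capacity. Hence there is a cut-off $\chi$ of arbitrarily small energy which vanishes near this set and equals $1$ on $D_{1/2}$. Let $Q'$ be the form whose potential is the right-hand side of \eqref{excess}. Then $Q\leq Q'$ on functions supported in $\operatorname{supp}\chi$.

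Put $u_1=\chi\im b_a$. We have $|\im b_a|\leq C\delta$ outside $D_{1/2}$, and the integrals of $(\im b_a)^2$ over $[-1/2,1/2]$ and over $\R$ are both comparable to $\delta$. By \eqref{ims},
$$
Q'(u_1)\leq C\delta^2E(\chi)-c\delta^2+o(\delta^2)\leq-c'\delta^2
$$
for a suitable fixed $\chi$. Let $u_0$ be a fixed compactly supported function of $\zeta$ with $Q_{\nu_b}(u_0)<0$. Then $Q'(u_0)\leq-c$. Moreover $Q_{\nu_a}(u_0,u_1)=0$, so $Q'(u_0,u_1)=O(\delta^2)$. Thus $Q$ is negative definite on the span of $u_0$ and $u_1$.

Take a second cut-off $\tilde\chi$ of the same kind, equal to $1$ on $\operatorname{supp}\chi$, with $E(\tilde\chi)\leq1$. Lemma~\ref{test}(a) with $w=1-\tilde\chi$, together with \eqref{offZ}, gives $4\pi\leq1+2\pi+o(1)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{apriori}
In the setting of Lemma~\ref{local}, $\sup_K|\nabla\Phi|\leq C/q_0$ and $\mu(K)\leq C$.
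\end{proposition}

\begin{proof}
It suffices to take $U\supset D_3$, $K=D_1$ and $z_0=i$. Suppose that the first bound fails along a sequence. Let $z_n$ maximize $(2-|z|)^2|\nabla\Phi_n|$ on $D_2$, and put $d_n=2-|z_n|$, $M_n=|\nabla\Phi_n(z_n)|$. Then $q_n(i)d_n^2M_n\to\infty$, and $|\nabla\Phi_n|\leq4M_n$ within distance $d_n/2$ of $z_n$. Lemma~\ref{degree} gives a bubble $(x_n,\epsilon_n)$ with $\epsilon_n$ comparable to $1/M_n$ and $|x_n-z_n|=O(\epsilon_n)$.

Choose $t_n=o(d_n)$ with $q_n(i)t_n^2/\epsilon_n\to\infty$. The maps $\Phi_n(x_n+t_nz)$ satisfy the hypotheses of Lemma~\ref{isolated} with $\delta_n=\epsilon_n/t_n$. But by Lemma~\ref{local}(i) their $\bar q(1)$ is at least $cq_n(i)t_n$, and $q_n(i)t_n/\delta_n\to\infty$. This is a contradiction.

Now let $M=C/q_0\geq10$ bound the gradient on $D_2$. Lemma~\ref{local}(ii) at scale $1/M$ gives $\rho(x)\leq CMq(x+i/M)$. Since $q$ is positive and superharmonic, the Poisson formula gives $\int_{-1}^1q(x+i/M)dx\leq Cq_0$. Hence $\mu(D_1)\leq C$.
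\end{proof}

\section{Maximal maps on long strips}\label{strips}

Let $\Phi$ be a maximal map on a surface containing a strip $(0,L)\times[0,\pi]$. For an interval $I$ write $S_I=I\times[0,\pi]$. The quantities
$$
h=\int_0^\pi(|\Phi_x|^2-|\Phi_y|^2)\,dy,\qquad j=\frac1\pi\int_0^\pi\Phi\wedge\Phi_x\,dy
$$
do not depend on $x$. If the strip separates, then $j=0$ by Green's formula on one side.

Let $d$ be the distance from $x$ to $\{0,L\}$. By Lemma~\ref{local}, $H$, $j$ and $\omega$ are bounded where $d\geq10$. Fourier expansion of $H$ on the doubled strip, and the maximum principle for $\omega$, give there
\begin{equation}\label{stripbounds}
|H-h/\pi|\leq Ce^{-d},\qquad|\omega-jy|\leq q+Ce^{-d}.
\end{equation}

We call an interval $I$ \textit{quiet} if $|\nabla\Phi|\leq|I|^{-2}$ on $S_I$. The first task is to show that most of a long strip is quiet. We start from the following lemma, proved in Section~\ref{appendix1}.

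\begin{lemma}\label{smallq}
For every $\eta>0$ there is $L_\eta$ such that, for every maximal map, every strip of length $L_\eta$ contains a point with $q(x,\pi/2)<\eta$.
\end{lemma}

\begin{lemma}\label{dilute}
Let $\Phi_n$ be maximal maps on charts exhausting $\mathbb S$. Along a subsequence, either $\nabla\Phi_n\to0$ locally uniformly away from at most one point, or $\Phi_n\to b_a$ in $C^1_{loc}(\mathbb S)$ for some $a$.
\end{lemma}

\begin{proof}
Put $\delta_n=q_n(0,\pi/2)$. By Proposition~\ref{apriori}, $\delta_n|\nabla\Phi_n|$ is locally bounded.

{\bf Case 1: $\delta_n\to0$.} The discussion before Lemma~\ref{isolated} shows that every bubble has scale comparable to $\delta_n$. Suppose that there are bubbles at two different points, the first with centre $x_n$ on the lower side. The map $z\mapsto3(e^{z-x_n}-1)$ sends $\mathbb S$ to $\HH\setminus\{-3\}$. If we normalize by the scale of the first bubble, the right-hand side of \eqref{atoms} exceeds $\pi$. This contradicts Lemma~\ref{isolated}. So $Z$ has at most one point, and \eqref{offZ} gives the first alternative.

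{\bf Case 2: $\delta_n\geq c$.} Now $\Phi_n$ has a non-constant $C^1_{loc}$-limit. By Lemma~\ref{smallq}, and Case 1 applied to translates, there are quiet intervals $I_n$ moving to $+\infty$ with $|I_n|\to\infty$. Hence $h_n\to0$ and $j_n\to0$. By \eqref{stripbounds} and Lemma~\ref{liouville} the limit is an inner function $B$. By Proposition~\ref{apriori} its boundary mass, and hence its energy, is bounded on pieces of unit length. So $B$ has no singular factors at $\pm\infty$, and it has a zero $a$.

We repeat the proof of Lemma~\ref{degree} for $f=B/b_a$. The only change is needed because $b_a$ may have different limits at $\pm\infty$. Fix a smooth unimodular $\xi(x)$ equal to $1/b_a(\pm\infty)$ for $\pm x\geq1$. Let $\xi_n$ equal $\xi$ to the left of $I_n$, return to $1/b_a(-\infty)$ across $I_n$, and be constant on the rest of the surface. Since $I_n$ is quiet, we can arrange that $\int_{S_{I_n}}|\Delta(\xi_n\phi_n)|\to0$. Let $\chi(x)$ be a cut-off from $[-R,R]$ to $[-R-1,R+1]$. Then $u_n=\xi_n\phi_n+\chi(f-\xi B)$ satisfies \eqref{remove}, since $1/b_a-\xi$ decays exponentially. As before, $f$ is constant.
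\end{proof}

One has $|b_a'|\leq Ce^{-|x-\re a|}$ for $|x-\re a|\geq1$. Arguing by contradiction we obtain

\begin{corollary}\label{quiet}
For every large integer $R$ there is $d_R$ with the following property. Among any $R^2$ consecutive intervals of length $R$ at distance at least $d_R$ from the ends of the strip, all but three are quiet.
\end{corollary}

On quiet intervals Lemma~\ref{test}(c) improves to a sum of squares. The proof is given in Section~\ref{appendix2}.

\begin{lemma}\label{squares}
Let $I_1,\ldots,I_m$ be disjoint quiet intervals of length $R\geq R_0$, where $R_0$ is universal. Let $u\in C^\infty(\Sigma)$ satisfy $\dn u=\rho u$ and be harmonic outside $\bigcup S_{I_i}$. Then $-Q(u)\leq C\sum_i\big(\int_{S_{I_i}}|\Delta u|\big)^2$, with $C$ universal.
\end{lemma}

\begin{proposition}\label{hopf}
For any sequence of maximal maps on strips of length $L\to\infty$ one has $\limsup L^2h\leq\pi^3$. If the strips are separating, then $\limsup L^2h\leq0$.
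\end{proposition}

\begin{proof}
We may assume that $h=\pi s^2$ with $s\geq c/L$. Let $\lambda$ be the maximum of $\langle j,e\wedge e'\rangle$ over orthonormal pairs $e,e'$. Since $\lambda=0$ for separating strips, it suffices to prove the two claims below.

\smallskip
{\bf Claim 1.} One has $\limsup L\lambda\leq\pi$.

Fix a large $R$. By Corollary~\ref{quiet}, disjoint quiet intervals $I_i$ of length $R$ cover a length of at least $(1-4/R)L$. Let $0\leq\beta\leq1$ be a smooth function supported in their interiors, with $|\beta'|\leq C$, which equals $1$ on them except within distance $1$ of their ends. Then $\Lambda=\int\beta\geq(1-6/R)L$.

Let $\phi=\Phi\cdot e+i\Phi\cdot e'$ for an optimal pair, and put
$$
u=\phi\exp\Big(-\frac{2\pi i}{\Lambda}\int_0^x\beta\Big)
$$
on the strip and $u=\phi$ elsewhere. Since $\int_0^\pi\im(\bar\phi\phi_x)dy=\pi\lambda$ and $|\phi|\leq1$,
$$
Q(\re u)+Q(\im u)\leq4\pi^2(\pi/\Lambda-\lambda).
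$$
On the other hand $\int_{S_{I_i}}|\Delta u|\leq C/L$. Lemma~\ref{squares} gives $\lambda\leq\pi/\Lambda+C/(RL)$. Let $L\to\infty$ and then $R\to\infty$.

\smallskip
{\bf Claim 2.} One has $s\leq(1+o(1))\lambda$.

Choose quiet intervals in the middle half of the strip with lengths tending to infinity. Their existence shows that $s\to0$. Let $x_0$ be the centre of such an interval, and put $q_0=q(x_0,\pi/2)$, $z_0=(x_0,0)$, $z_1=(x_0,\pi)$, $\rho_i=\rho(z_i)$. By Lemma~\ref{local}, $\rho_0$ and $\rho_1$ are comparable to $q_0$, and $q_0\to0$. We write $\approx$ for equality up to $O(e^{-cL})$. Such errors are negligible because $s\geq c/L$.

Let $\mathcal P_i$ be the Poisson kernel of $\mathbb S$ at $z_i$. Let $\pi_i$ be the probability measure on $S_{[L/8,7L/8]}$ proportional to $\mathcal P_i|\nabla\Phi|^2$. Put
$$
\mathcal N=2\Phi_x\wedge\Phi_y/|\nabla\Phi|^2,\qquad m_i=\int\mathcal N\,d\pi_i,
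$$
and note that $|\mathcal N|\leq1$. Green's representation of the bounded functions $q$ and $\omega-jy$ gives $\rho_i\approx\int_{S_{[L/8,7L/8]}}\mathcal P_i|\nabla\Phi|^2$ and
\begin{equation}\label{repr}
(\Phi\wedge\Phi_x)(z_0)\approx j+\rho_0m_0,\qquad(\Phi\wedge\Phi_x)(z_1)\approx j-\rho_1m_1 .
\end{equation}
By \eqref{stripbounds}, the squared norms of the left-hand sides are $\approx\rho_i^2+s^2$.

If $q_0=O(s^2)$, pair the first relation with the unit simple $2$-vector in the direction of its left-hand side. This gives $s\leq\lambda+O(s^2)$, as required. So we may assume that $s^2=o(q_0)$.

Comparison with $e^{-|x|}\sin y$ gives $q(x,\pi/2)\leq Cq_0e^{|x-x_0|}$ on the quiet interval. By Lemma~\ref{local}(ii), $|\nabla\Phi|^2$ and $\rho$ obey the same bound. Thus the harmonic function $\Phi_y/\sqrt{q_0}$ is $O(e^{|x-x_0|/2})$ and tends to $0$ locally uniformly on the sides. By the Phragm\'en--Lindel\"of principle it tends to $0$ at bounded distance from $x_0$. Since $|\Phi_x|^2\approx|\Phi_y|^2+s^2$, we get
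\begin{equation}\label{far}
|\nabla\Phi|^2=o(q_0)\quad\text{at bounded distance from }x_0 .
\end{equation}
So the mass of $\pi_i$ moves away from $x_0$. As $\mathcal P_0/\mathcal P_1\to1$ for $|x-x_0|\to\infty$, it follows that $\rho_0/\rho_1\to1$ and $\|\pi_0-\pi_1\|\to0$.

Put $V=\sum_i(1-|m_i|^2)\geq\sum_i\int|\mathcal N-m_i|^2d\pi_i$. By the Cauchy--Schwarz inequality,
$$
|m_0-m_1|^2=\Big|\int(\mathcal N-m_0)\,d(\pi_0-\pi_1)\Big|^2\leq\|\pi_0-\pi_1\|\,\big(V+|m_0-m_1|^2\big),
$$
so $|m_0-m_1|=o(\sqrt V)$. Take squared norms in \eqref{repr}, multiply the second identity by $\rho_0/\rho_1$ and add:
$$
\Big(1+\frac{\rho_0}{\rho_1}\Big)(s^2-|j|^2)+\rho_0\sum_i\rho_i(1-|m_i|^2)\approx2\rho_0\langle j,m_0-m_1\rangle=o(|j|\rho_0\sqrt V).
$$
Therefore
\begin{equation}\label{sj}
s^2+\tfrac14\rho_0^2V\leq(1+o(1))|j|^2 .
\end{equation}

It remains to show that $j$ is almost simple. Choose a basis with $\Phi(z_0)=e_1$ and $\Phi_x(z_0)\in\R_+e_2$. Write $\Phi=(\Phi_1,\Phi_2,w)$ and $e_{12}=e_1\wedge e_2$. Pointwise, $|\nabla w|^2\leq|\nabla\Phi|^2(1-\langle\mathcal N,e_{12}\rangle)$. By \eqref{repr}, $\rho_0|e_{12}-m_0|\leq|j|+2s$. Together with \eqref{sj} this gives
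$$
\int_{S_{[x_0-2,x_0+2]}}\mathcal P_0|\nabla w|^2\leq\rho_0\big(|e_{12}-m_0|^2+1-|m_0|^2\big)\leq C|j|^2/\rho_0 .
$$
Here $\mathcal P_0\geq c\sin y$, so the weighted Poincar\'e inequality bounds $w-\bar w$ in $L^2$ by $C|j|/\sqrt{\rho_0}$, where $\bar w$ is the mean of $w$. We have $\dn w=\rho w$, and $\rho\to0$ in $C^{1/4}$ near $x_0$. Schauder estimates give $\|w-\bar w\|_{C^1}\leq C|j|/\sqrt{\rho_0}+o(|\bar w|)$ on $S_{[x_0-1,x_0+1]}$. Since $w(z_0)=0$, we conclude that $\|w\|_{C^1}\leq C|j|/\sqrt{\rho_0}$ there.

Now compute $j$ at $x=x_0$. By \eqref{far}, its component in $\Lambda^2(e_1^\perp)$ has norm at most $C\|w\|_{C^1}\sup_{x=x_0}|\nabla\Phi|=o(|j|)$. The remaining component is simple. So $|j|\leq(1+o(1))\lambda$, and \eqref{sj} proves the claim.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{uniform}}\label{proofmain}

Since \eqref{mainineq} is uniform in $k$, it passes to disjoint unions. We may thus assume that $\Sigma$ is connected and has boundary.

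Let $\Sigma_T$, $T\geq L$, be obtained by stretching the neck to length $T$, and put $F(T)=\sigma_k^*[\Sigma_T]$. Locally in $T$ this family is given by the metrics $(1+t\beta(x))^2dx^2+dy^2$, where $\beta$ is a bump function with $\int\beta=1$. Hence $\dot E(\Phi)=-h$. For a tube, $h$ is the integral of $|\Phi_x|^2-|\Phi_y|^2$ over a circle. For a cross-cap it is half of that integral on the covering tube. By Lemma~\ref{variation}, for almost every $T$ either $F'(T)=0$, or
\begin{equation}\label{ode}
h(\Phi^+)\leq-F'(T)\leq h(\Phi^-)
\end{equation}
for some maximal maps $\Phi^\pm$ on $\Sigma_T$.

On a tube, the mean $\overline\Phi(x)$ of $\Phi$ over the circle is affine, with end values $\alpha_0,\alpha_1$ in the unit ball. The difference $\Phi-\overline\Phi$ and its derivatives are $O(e^{-T/2})$ near the middle. So
\begin{equation}\label{tube}
h=2\pi|\alpha_0-\alpha_1|^2/T^2+O(e^{-T}).
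\end{equation}
For a cross-cap $\alpha_0=\alpha_1$, and $h=O(e^{-T})$.

\subsection{Inequality $\leq$}
We first check that
\begin{equation}\label{hbound}
h\leq(A+o(1))/T^2\quad\text{as }T\to\infty,
\end{equation}
uniformly over all maximal maps. For strips this is Proposition~\ref{hopf}. For cross-caps and non-separating tubes it follows from \eqref{tube}.

Let the tube separate. For a unit vector $e$ put $\phi=\Phi\cdot e$ and $a_i=\alpha_i\cdot e$. Let $u=\phi$ on the left of the tube and $u=0$ on its right. On the tube let $u=\chi(\phi-\overline\phi)+g$, where $\chi(x)$ drops from $1$ to $0$ on a unit interval in the middle. The function $g(x)$ equals $\overline\phi$ on $(0,1]$, vanishes on $[T-1,T)$, is affine on $[2,T-2]$ and has $|g''|\leq C/T$. Then $\int|\Delta u|\leq C/T$ and
$$
Q(u)=-\int u\Delta u=2\pi a_0a_1/T+O(T^{-2}).
$$
Lemma~\ref{test}(c) gives $a_0a_1\geq-C/T$. We may assume $N\geq2$, and then minimizing over $e$ gives $\alpha_0\cdot\alpha_1\geq|\alpha_0||\alpha_1|-C/T$. Hence $|\alpha_0-\alpha_1|^2\leq1+C/T$, and \eqref{hbound} follows.

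Next we show that $\limsup_{T\to\infty}F(T)\leq\sigma_k^*[\hS]$ for fixed $k$. Let $\mu$ be a weight on $\partial\Sigma_T$ with $\ind Q_\mu\leq k$. Divide $(0,T/2)$ into $k+1$ equal intervals. The form $Q_\mu$ is non-negative on the functions supported over one of them, so the middle third of that interval carries mass $O(k/T)$. Let $w$ equal $1$ outside this middle third and decrease linearly to $0$ at its midpoint. For a cross-cap, let $w=0$ on the whole M\"obius band cut off by this midpoint. The set $\{w>0\}$ embeds in $\hS$, so Lemma~\ref{signed} gives $\mu(\Sigma_T)\leq\sigma_k^*[\hS]+O(k/T)$.

Integrating \eqref{ode} and \eqref{hbound} from $L$ to $\infty$ proves the upper bound.

\subsection{Inequality $\geq$}
{\bf Tubes and cross-caps.} Let $\mu$ be a weight on $\partial\hS$ with $\ind Q_\mu\leq k$. Apply Lemma~\ref{signed} to a logarithmic cut-off vanishing near the added points. This gives $\liminf_{T\to\infty}F(T)\geq\sigma_k^*[\hS]$. Since $h\geq-Ce^{-T}$, integrating \eqref{ode} gives $F(L)\geq\sigma_k^*[\hS]-Ce^{-L}$.

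{\bf Strips.} As in the proof of Lemma~\ref{variation}, there is a weight $\mu$ on $\partial\hS$ with
$$
p=\ind Q_\mu\leq k,\qquad\mu(\hS)+2\pi(k-p)=\sigma_k^*[\hS],
$$
which on each component is zero or comes from a maximal map. Near each of the two added points, $z=e^{-x+iy}$ is a chart onto the unit half-disc, where $x$ is measured from the corresponding end of the strip. With $t=e^{-L/4}$, the surface $\Sigma$ is recovered by removing $\{|z|<t^2\}$ from both charts and gluing.

By Proposition~\ref{apriori}, $\mu(D_{1/2})\leq C$. So each chart contains a real point $a$ with $|a|\leq\sqrt t$ and $\mu(\{|z-a|\leq t\})\leq C\sqrt t$. Let $\Sigma'$ be obtained by removing the half-discs $\{|z-a|<t^2\}$ instead. Let $\beta$ be a fixed cut-off from $D_{1/4}$ to $D_{1/2}$. The diffeomorphisms $z\mapsto z+\tau a\beta(z)$, $0\leq\tau\leq1$, join $\Sigma$ to $\Sigma'$ by a family of conformal structures. This family varies only on $D_{1/2}\setminus D_{1/4}$, with speed $O(\sqrt t)$. Lemmas~\ref{variation} and~\ref{local}(i) give
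$$
|\sigma_k^*[\Sigma]-\sigma_k^*[\Sigma']|\leq C\sqrt t .
$$

For $v\in H^1(\Sigma')$ let $\tilde v\in H^1(\hS)$ equal $v$ outside the half-discs $\{|z-a|<t\}$ and have least energy inside them. Fix $r\in[t/2,t]$ and write $v=\sum c_l\cos l\vartheta$ on $|z-a|=r$. The least energy of an extension to the half-disc is $\frac\pi2\sum lc_l^2$. The energy of $v$ on $\{t^2\leq|z-a|\leq r\}$ is at least $\frac\pi2\sum lc_l^2\tanh(l\log(r/t^2))$. The difference is at most $Ct^2\sum c_l^2$. Averaging in $r$ we get $E(\tilde v)\leq E(v)+\int v^2d\n$ for a weight $\n$ of mass $Ct^2$.

Let $\mu'$ be the restriction of $\mu$ to the complement of the half-discs $\{|z-a|<t\}$. Then $Q_{\mu'-\n}(v)\geq Q_\mu(\tilde v)$, so $\ind Q_{\mu'-\n}\leq p$ on $\Sigma'$. By Lemma~\ref{signed} and \eqref{step}, $\sigma_k^*[\Sigma']\geq\sigma_k^*[\hS]-C\sqrt t$. Since $\sqrt t=e^{-L/8}$, Theorem~\ref{main} is proved.\qed

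\subsection{Proof of Theorem \ref{uniform}}
{\bf Zero Euler characteristic.} A degenerating cylinder or M\"obius band contains a neck of length tending to infinity, and cutting it leaves one or two discs. By Theorem~\ref{main}, $\sigma_k^*(\Sigma,c_n)\to2\pi k=\sigma_k^*[X]$ uniformly in $k$.

{\bf Negative Euler characteristic.} Apply the collar theorem \cite{B} to the orientable cover of the double. It shows that the collars of the collapsing geodesics are disjoint necks. For a two-sided interior closed geodesic of length $\ell$ the neck has length $2\pi^2/\ell+O(1)$. For a boundary component, an arc or a one-sided geodesic it has length $\pi^2/\ell+O(1)$. The collar of a boundary component is a separating tube, and cutting it splits off a disc. Cutting the necks one at a time, we get the second assertion from Theorem~\ref{main}.

The hyperbolic metrics and, along subsequences, the collar coordinates converge smoothly on compact parts of the limiting space. So, after applying diffeomorphisms, the conformal structures of $\hS_n$ converge smoothly to that of the union $X'$ of $\widehat{\Sigma_\infty}$ and $s_1$ discs. By Corollary~\ref{lipschitz}, $\sigma_k^*[\hS_n]\to\sigma_k^*[X']$ uniformly in $k$. Finally $\sigma_k^*[X']=\sigma_k^*[X]$ by \eqref{step}.\qed

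\section{Proof of Theorem \ref{sharp}}\label{proofsharp}

In all our examples $\hS$ consists of discs. By \eqref{step} it is then enough to prove optimality of $A$ for $k=1$. For $A=0$, take a disc with a separating strip and a M\"obius band with a cross-cap; both have $\sigma_1^*\geq2\pi$.

{\bf Separating tubes.} On $[0,L]\times\R/2\pi\mathbb Z$ take the density $1-e^{-L}$ at $x=0$ and $1/L$ at $x=L$. Let $a_0,a_1$ be the end values of a Fourier mode. On the constant mode the form is a positive multiple of $(a_0-a_1)^2/L-(1-e^{-L})a_0^2-a_1^2/L$, which has index one. On every other mode it is at least a positive multiple of $e^{-L}a_0^2+(1-1/L)a_1^2-2a_0a_1/\sinh L$, which is non-negative for large $L$. So $\sigma_1^*\geq2\pi(1-e^{-L}+1/L)$.

{\bf Non-separating tubes.} Fix $r\in(0,1)$ and attach a tube of length $L$ to the unit disc at the points $\pm r$. Let $u$ be harmonic on this surface with $E(u)=1$, and let $J$ be its flux through the tube. Let $\hat u$ be the harmonic function on the disc with the same boundary values. On the middle circle $u$ is constant up to $O(e^{-L/2})$, and so is $u_x$.

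Green's formula, for $u$ against $\hat u$ and against the Green functions of the disc at $\pm r$, gives
$$
E(u)-E(\hat u)=J\,(\hat u(r)-\hat u(-r)),\qquad\hat u(r)-\hat u(-r)=J\,(L/2\pi+O(1)),
$$
up to exponentially small errors. Thus for all harmonic $u$
$$
E(u)=(1+O(L^{-2}))E(\hat u)+\frac{2\pi}L(\hat u(r)-\hat u(-r))^2 .
$$
For $\eta>0$ let $\theta=\big(\frac{2r^2}\pi(1+2\cos2\vartheta)-\eta\big)d\vartheta$. The form $(\hat u(r)-\hat u(-r))^2-\int u^2d\theta$ is positive definite on the span of $\cos\vartheta$ and $\sin\vartheta$. So the potential $d\vartheta+2\pi\theta/L$ has index one for large $L$. By Lemma~\ref{signed}, $\sigma_1^*\geq2\pi+(8\pi r^2-4\pi^2\eta)/L$. It remains to let $r\to1$ and $\eta\to0$.

{\bf Non-separating strips.} Cutting the strip $(0,L)\times[0,\pi]\subset\mathcal C_L$ leaves a disc, so it suffices to prove \eqref{second}. Constants may now depend on $k$. Put $r=L^{1/4}$. Let $\nu=dx/\cosh x$ on both sides of $\mathbb S$; this is the length measure of the unit disc. Let $\bar v(x)$ denote the mean of $v$ in $y$.

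With $z'=z-i\pi/2$, the harmonic function $g=\re(z'\tanh(z'/2))-1$ satisfies $\dn g=g/\cosh x$ and $g=|x|-1+O(e^{-|x|/2})$. Hence $g_r=g-(|x|-r)_+$ has finite energy, and
$$
Q_\nu(g_r,v)=\pi(\bar v(r)+\bar v(-r))+\int(|x|-r)_+v\,d\nu .
$$
In particular $Q_\nu(g_r)=2\pi(r-1)+O(e^{-r/2})>0$. Since $Q_\nu$ has index one, $Q_\nu(v)\geq Q_\nu(g_r,v)^2/Q_\nu(g_r)$ on a subspace of codimension one.

Extend a function $u\in H^1(S_{[-r,r]})$ to $\mathbb S$ as follows. Continue $\bar u$ by constants, and replace the other Fourier modes on $|x|\geq r/2$ by decaying exponentials. This multiplies the energy by at most $1+Ce^{-r}$. So, under one linear condition on $u$,
\begin{equation}\label{block}
(1+Ce^{-r/4})\int_{S_{[-r,r]}}|\nabla u|^2\geq\int_{|x|\leq r/2}u^2d\nu+\frac{\pi(\bar u(r)+\bar u(-r))^2}{2r-2}.
\end{equation}

Place $k$ such blocks evenly on $\mathcal C_L$, and let $\Omega$ be their complement. Replace each block by a segment of length $2r-2$ to get a circle of length $L'=L-2k$. On this circle let $\gamma=\pm\bar u$ between the blocks, with a change of sign at each block, and let $\gamma$ be affine on the new segments. Since $k$ is odd, $\gamma$ is antiperiodic, so $\int\gamma'^2\geq(\pi/L')^2\int\gamma^2$. By \eqref{block}, on a subspace of codimension $k$,
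$$
(1+Ce^{-r/4})E(u)\geq\int u^2d\mu_0+\pi\int\gamma'^2+\int_\Omega u_y^2,
$$
where $\mu_0$ has mass $2\pi k-O(e^{-r/2})$.

To a point $t$ of the circle associate a point $x(t)$ between the blocks. It is $t$ itself if $t$ lies between the blocks, and otherwise the reflection of $t$ in the nearer end of its segment. We have
$$
\gamma(t)^2\geq(1-\eta)u(x(t),0)^2-\eta^{-1}\big(|\gamma(t)|-|u(x(t),0)|\big)^2 .
$$
Use this with $\eta=L^{-3/2}$ between the blocks and $\eta=L^{-1/3}$ on the segments. The integral of the last square is at most $C\int_\Omega u_y^2$ between the blocks, and at most $Cr^2\int\gamma'^2+C\int_\Omega u_y^2$ over the segments. Hence for large $L$
$$
(1+CL^{-7/6})\,\pi\int\gamma'^2+\int_\Omega u_y^2\geq\int u^2d\mu_1,
$$
where $\mu_1$ is a boundary weight of mass $\pi^3/L'-o(L^{-2})$. By \eqref{char},
$$
\sigma_k^*[\mathcal C_L]\geq2\pi k+\frac{\pi^3}{L-2k}-o(L^{-2}),
$$
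which is \eqref{second}.\qed

\section{Appendix}\label{appendix}

\subsection{Proof of Lemma \ref{smallq}}\label{appendix1}
Suppose that $q(\cdot,\pi/2)\geq\eta$ on strips of unbounded length. Constants may now depend on $\eta$. By Proposition~\ref{apriori} and Lemma~\ref{local}, the densities converge to a uniformly H\"older function $\rho$ on $\partial\mathbb S$ with $c\leq\rho\leq C$. Put $\mu=\rho\,dx$, and let $\ind(I)$ be the index of $Q_\mu$ on $H_0^1(S_I)$. By Lemma~\ref{test}(a),
\begin{equation}\label{defect}
2\pi\ind(I)\leq\mu(S_I)+C\quad\text{for all bounded open intervals }I .
\end{equation}
Limits of translates of $\rho$ have the same properties. Below $\mathbb S$ is regarded as a disc.

\smallskip
{\bf Claim 1.} Let $\epsilon>0$. Suppose that $\mu'\geq0$ has density at most $(1-\epsilon)\rho$ over $I$ and at most $Ce^{-\dist(x,I)}$ elsewhere. Then $2\pi\ind Q_{\mu'}\leq\mu(S_I)+C_\epsilon$.

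Let $I^+$ be the $1$-neighbourhood of $I$ and let $\chi$ be the linear cut-off from $I$ to $I^+$. Each of the two half-strips outside $S_I$ is conformally a half-disc on which $\mu'$ has bounded density. Let $\epsilon'>0$. By compactness of the Sobolev and trace embeddings,
$$
\int_{S_{I^+\setminus I}}u^2+\int_{x\notin I}u^2d\mu'\leq\epsilon'E(u)
$$
on a subspace whose codimension is bounded independently of $I$. If $\epsilon'$ is small in terms of $\epsilon$, then on this subspace $Q_{\mu'}(u)<0$ implies $Q_\mu(\chi u)<0$. Now apply \eqref{defect} to $I^+$.

\smallskip
{\bf Claim 2.} Some limit of translates of $\mu$ equals $\nu_B$ for an inner function $B$.

We adapt the use of conjugate harmonic functions in \cite{HPS}. Let $\mu'=(1-\epsilon)\mu|_{S_I}$. If $I$ is long, Claim 1 provides an integer $M\geq\ind Q_{\mu'}$ with $\mu(S_I)\leq2\pi M\leq(1+\epsilon)\mu(S_I)$. Let $d\psi$ be the multiple of $\mu|_{S_I}$ of mass $2\pi M$.

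On the disc, with coordinate $\zeta$, let $G$ be holomorphic with $2\im G=\psi-M\arg\zeta$ on the circle. Its trace lies in $H^1$, because $\psi$ is Lipschitz. For a polynomial $P$ of degree at most $M$, the holomorphic functions
$$
f=e^GP,\qquad g=e^G\zeta^M\overline{P(1/\bar\zeta)}
$$
satisfy $f=e^{i\psi}\bar g$ on the circle. Since $E(f)=\oint\im(\bar f\,df)$, it follows that $E(f)+E(g)=\int|g|^2d\psi$. By counting dimensions we can choose $P\neq0$ with $E(f)\geq\int|f|^2d\mu'$. Then
$$
E(g)\leq2\epsilon\int_{S_I}|g|^2d\mu .
$$

By averaging there is $x_0$ within distance $1$ of $I$ such that
$$
\int_{\mathbb S}e^{-|x-x_0|/2}|\nabla g|^2\leq C\epsilon\int_{\partial\mathbb S\cap\{|x-x_0|\leq1\}}|g|^2dx .
$$
Translate $x_0$ to $0$, normalize $g$, and let $\epsilon\to0$. By the weighted Poincar\'e and trace inequalities, $g$ tends to a unimodular constant in $L^2(\partial\mathbb S,e^{-|x|/2}dx)$. The Poisson kernel of $\mathbb S$ decays like $e^{-|x|}$. So $f$, which is the Poisson integral of $e^{i\psi}\bar g$, converges to an inner function $B$ with $\nu_B=\lim\mu|_{S_I}\neq0$. Since $|B'|>0$ on all of $\partial\mathbb S$, the translated intervals exhaust $\R$. This proves the claim.

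\smallskip
We may thus assume that $\mu=\nu_B$. As $c\leq\rho\leq C$, the function $B$ is a Blaschke product and $\mu=\sum\nu_a$ over its zeros. The zeros stay away from the sides, their number per unit length is bounded, and the gaps between their real parts are bounded. The density of $\nu_a$ is comparable to $e^{-|x-\re a|}$.

Order the zeros by real part and discard every fourth one. Let $B_1$ be the product of the factors $b_a$ over the remaining zeros in $S_I$. Its degree $m$ satisfies $2\pi m\geq\frac34\mu(S_I)-C$. The measure $\nu_{B_1}$ satisfies the hypothesis of Claim 1 with $\epsilon$ independent of $I$.

On the other hand $\ind Q_{\nu_{B_1}}\geq2m-1$. Indeed, the real and imaginary parts of a non-constant finite Blaschke product $B_2$ lie in $\ker Q_{\nu_{B_2}}$, so each further factor raises the index by at least two. Hence $\frac32\mu(S_I)\leq\mu(S_I)+C$, which is false for long $I$.\qed

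\subsection{Proof of Lemma \ref{squares}}\label{appendix2}
Let $\n_i$ be the sum of two probability measures on $S_{I_i}$, proportional to $dxdy$ and to $|\Delta u|dxdy$; omit the second if $\Delta u=0$ there. Put $\n=\sum\n_i$ and $\Gamma=\sum_i(\int_{S_{I_i}}|\Delta u|)^2$. Then $Q(u,v)^2\leq\Gamma\int v^2d\n$ for all $v$.

We will find a universal $\epsilon_0>0$ such that $Q_{\mu-\epsilon\n}$ is non-degenerate for $0<\epsilon\leq\epsilon_0$. Its index then equals $p$ throughout this range. By the index bound in Lemma~\ref{test}(b), this implies $-Q(u)\leq\Gamma/\epsilon_0$, as required.

Suppose that $v\neq0$ lies in the kernel of $Q_{\mu-\epsilon\n}$, and put $v_i^2=\int v^2d\n_i$. By unique continuation not all $v_i$ vanish. Since $\rho\leq R^{-2}$ over $I_i$, Caccioppoli's inequality gives $\int|\nabla v|^2\leq Cv_i^2/R$ over the middle third of $I_i$.

The middle thirds divide $\Sigma$ into $m$ cyclically ordered pieces, where everything before the first and after the last counts as one piece. Let $M\geq4$ and $l\in\mathbb Z/m\mathbb Z$. Let $\chi_l$ equal $(1-\dist(i,l)/M)_+$ on the $i$-th piece. Interpolate on the middle thirds by functions of $x$ with $|\chi_l'|\leq C/(MR)$ and $|\chi_l''|\leq C/(MR^2)$. By \eqref{ims} and Lemma~\ref{test}(c),
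\begin{align*}
\epsilon\int\chi_l^2v^2d\n-\int\chi_l'^2v^2=-Q(\chi_lv)
&\leq\frac1{2\pi}\Big(\epsilon\int|\chi_lv|\,d\n+\int\big(|\chi_l''v|+2|\chi_l'v_x|\big)\Big)^2\\
&\leq CM\Big(\epsilon+\frac1{MR}\Big)^2\sum_{\dist(i,l)\leq M+1}v_i^2 .
\end{align*}
Sum over $l$. Pointwise $\sum_l\chi_l^2\geq c\min(M,m)$, and each $i$ occurs at most $C\min(M,m)$ times. Therefore
$$
\epsilon\leq CM\epsilon^2+\frac C{MR}.
$$
Take $M=1/(4C\epsilon)$, which is at least $4$ if $\epsilon\leq\epsilon_0=1/(16C)$. We get $1\leq\frac14+4C^2/R$, which is false for $R\geq R_0=8C^2$.\qed

\end{document}
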